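\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{inttheo}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{step}{Step}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\hdot}{\dot{H}^1}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\ZZZ}{\mathcal{Z}}
\newcommand{\ZZZZ}{\boldsymbol{\mathcal{Z}}}
\newcommand{\vell}{\boldsymbol{\ell}}
\newcommand{\indic}{\mathbf{1}}
\newcommand{\tu}{\tilde{u}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}

\title[A short proof of the exterior energy bound]{A short proof of the exterior energy bound for the wave equation linearized at the ground state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

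\begin{abstract}
Duyckaerts, Kenig and Merle studied the linearization of the energy-critical wave equation at the ground state, or at a Lorentz transform of it. They showed that in odd dimensions the energy radiated outside the wave cone controls the initial data modulo an explicit finite dimensional space.

We give a short proof of this theorem, in all odd dimensions, without symmetry, and with constants that are uniform for velocities bounded away from the speed of light. The main point is that each spherical harmonic component of a solution which does not radiate satisfies an integral equation along characteristics. This equation shows that every time derivative gains one power of the radius, and then that the component is a polynomial in time. A Wronskian identity shows that the degree is at most one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $N\geq 3$. The focusing energy-critical wave equation
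\begin{equation}\label{NLW}
\partial_t^2u-\Delta u=|u|^{\frac{4}{N-2}}u,\qquad (t,x)\in\RR\times\RR^N,
\end{equation}
is posed for real data $\vec u(0)=(u,\partial_tu)(0)$ in the space $\HHH=\hdot(\RR^N)\times L^2(\RR^N)$, with norm $\|(u_0,u_1)\|_{\HHH}^2=\int|\nabla u_0|^2+u_1^2$. Its ground state is the stationary solution
$$W(x)=\Big(1+\frac{|x|^2}{N(N-2)}\Big)^{-\frac{N-2}{2}}.$$
For $\vell\in\RR^N$ with $|\vell|<1$, set $\gamma=(1-|\vell|^2)^{-1/2}$ and
$$A_{\vell}(t,x)=\big(\gamma(t-\vell\cdot x),\ \gamma(x^{\parallel}-t\vell)+x^{\perp}\big),\qquad \LLL_{\vell}u=u\circ A_{\vell},$$
where $x^{\parallel}$ is the component of $x$ along $\vell$ and $x^\perp=x-x^\parallel$. The Lorentz transformation $\LLL_{\vell}$ commutes with $\partial_t^2-\Delta$, and it turns $W$ into a wave $W_{\vell}=\LLL_{\vell}W$ traveling at velocity $\vell$.

The channels of energy method studies \eqref{NLW} through the quantities
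$$e_u(t)=\int_{|x|>|t|}|\nabla_{t,x}u(t,x)|^2\,dx,\qquad \EEE(u)=\lim_{t\to+\infty}\big(e_u(t)+e_u(-t)\big).$$
It led to the soliton resolution for radial solutions, first for $N=3$ \cite{DKM13} and later for all odd $N$ \cite{DKM23}. Its starting point is the following property of free waves \cite[Proposition 2.7]{DKM12}: if $N$ is odd and $\partial_t^2u_F-\Delta u_F=0$ with $\vec u_F(0)\in\HHH$, then $e_{u_F}(t)\geq\frac12\|\vec u_F(0)\|^2_{\HHH}$ for all $t\geq0$ or for all $t\leq 0$. In particular,
\begin{equation}\label{free}
\|\vec u_F(0)\|_{\HHH}^2\leq 2\,\EEE(u_F)\qquad(N\text{ odd}).
\end{equation}
No such bound holds when $N$ is even \cite{CKS14}.

The argument of \cite{DKM23} needs a substitute for \eqref{free} near $W$. Linearizing \eqref{NLW} at $W$ and at $W_{\vell}$ gives
\begin{align}
\label{LW}\partial_t^2u-\Delta u&=Vu, & V&=\tfrac{N+2}{N-2}W^{\frac{4}{N-2}},\\
\label{LWl}\partial_t^2u-\Delta u&=V_{\vell}\,u, & V_{\vell}&=\LLL_{\vell}V.
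\end{align}
Put $L_W=-\Delta-V$ and
$$\ZZZ=\{Z\in\hdot:\ L_WZ=0\},\qquad \ZZZZ=(\ZZZ\times\ZZZ)\cap\HHH.$$
A basis of $\ZZZ$ consists of $\partial_{x_1}W,\dots,\partial_{x_N}W$ and $\Lambda W=x\cdot\nabla W+\frac{N-2}{2}W$, see \cite{Rey90}. The last function is in $L^2$ only for $N\geq5$. If $(z_0,z_1)\in\ZZZZ$, then $z=z_0+tz_1$ is a smooth solution of \eqref{LW}. The explicit basis shows that $|x|\nabla z_1\in L^2$, so that $\EEE(z)=0$. The data at $t=0$ of the corresponding solutions $\LLL_{\vell}z$ of \eqref{LWl} form a finite dimensional subspace of $\HHH$, denoted by $\ZZZZ_{\vell}$. We write $\pi_S$ for the orthogonal projection of $\HHH$ onto a closed subspace $S$.

The purpose of this article is to give a simpler proof of the main result of \cite{DKM20}.

\begin{theo}[Duyckaerts, Kenig, Merle]\label{T:main}
Let $N\geq3$ be odd and $0<\eta_0<1$. There is $C=C(N,\eta_0)$ such that, whenever $|\vell|\leq\eta_0$, every solution $u$ of \eqref{LWl} with $\vec u(0)\in\HHH$ satisfies
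\begin{equation}\label{main}
\big\|\pi_{\ZZZZ_{\vell}^{\bot}}\vec u(0)\big\|_{\HHH}^2\leq C\sum_{\pm}\lim_{t\to\pm\infty}\int_{|x|\geq|t|}|\nabla_{t,x}u(t,x)|^2\,dx.
\end{equation}
\end{theo}

The difficulty lies in a uniqueness statement: a solution of \eqref{LW} with $\EEE(u)=0$ has its data in $\ZZZZ$. In \cite{DKM20} this is proved for each spherical harmonic in three stages.
\begin{itemize}
\item A chain of generalized zero modes of $L_W$ is constructed, with asymptotic expansions at the origin and at infinity.
\item The estimate of Kenig, Lawrie, Liu and Schlag \cite{KLLS15} on the regions $|x|>R+|t|$ shows that the data agree with a combination of these modes for large $|x|$.
\item A second channel estimate, for compactly supported data, propagates the agreement down to the origin.
\end{itemize}
The same scheme is used for radial solutions in even dimensions in \cite{CDKM23}. A short proof of the estimate of \cite{KLLS15}, which is one input of the scheme, was found in \cite{CDKM25}.

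We use none of these stages. A spherical harmonic component of $r^{\frac{N-1}{2}}u$ solves a one-dimensional equation $w_{tt}-w_{rr}+q(r)w=0$ with $|q|\lesssim r^{-2}$. If $\EEE(u)=0$, then in the whole region $r>|t|$,
\begin{equation}\label{key}
\partial_tw(t,r)=\frac12\int_0^\infty q(r+s)\big[w(t+s,r+s)-w(t-s,r+s)\big]\,ds.
\end{equation}
We read this identity in two ways. First, it bounds $\partial_tw$ by $w$, with a gain of one power of $r$. Iterating, $|\partial_t^kw|\lesssim r^{\frac12-k}$ for all $k$. Second, the bracket is an integral of $\partial_tw$, so that $\partial_t^kw$ is bounded by itself, with a constant $O(k^{-2})$. Hence $w$ is a polynomial in $t$. No smallness of $q$ is needed, so the angular term, the potential and the neighborhood of the origin are treated together. The bounds on $\partial_t^kw$ then rule out degrees larger than one in a few lines. This argument also gives the uniqueness statement in even dimensions (Remark \ref{R:even}).

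We keep from \cite{DKM20} the reductions that precede the uniqueness statement: the Lorentz transformation, including the comparison of exterior energies by averaging in time, the compactness argument, and the expansion in spherical harmonics. We carry them out with the energy inequality and the theorems of Hardy and Rellich, in place of Strichartz estimates, radiation fields and the profile decomposition. Lemma \ref{L:trace} is a variant of \cite[Lemma 2.2]{KM08}, and the Wronskian identity of Subsection \ref{SS:end} corresponds to an integration by parts in \cite[Section 4]{DKM20}. Integration along characteristics is classical; see \cite{MSZ} for its use with an inverse square potential. For the free equation, the solutions that do not radiate in $|x|>R+|t|$ are known to be explicit polynomials in time \cite{KLLS15,CL}. We have not found elsewhere the derivation of polynomial dependence from \eqref{key}. Apart from textbook facts, the only results that we quote are \eqref{free} and the basis of $\ZZZ$.

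Section \ref{S:prelim} contains the energy estimates. Section \ref{S:reduction} derives Theorem \ref{T:main} from the uniqueness statement, Theorem \ref{T:unique}, which is proved in Section \ref{S:unique}.

\section{Preliminaries}\label{S:prelim}

\subsection{Notation and Cauchy theory}
We fix $\eta_0\in(0,1)$ and always assume $|\vell|\leq\eta_0$. In Sections \ref{S:prelim} and \ref{S:reduction}, constants $C$ depend only on $N$ and $\eta_0$. Let
$$\Omega=\{(t,x):\ |x|>|t|\},\qquad c=\sqrt{\frac{1+\eta_0}{1-\eta_0}},\qquad\langle x\rangle=\sqrt{1+|x|^2}.$$
The linear map $A_{\vell}$ has inverse $A_{-\vell}$, determinant $1$ and Euclidean operator norm at most $c$. It preserves $|x|^2-t^2$, and hence $\Omega$.

We have $0\leq V_{\vell}(t,x)\leq C\langle x-t\vell\rangle^{-4}$. By Hardy's inequality $\||x|^{-1}g\|_{L^2}\leq C\|\nabla g\|_{L^2}$, multiplication by $V_{\vell}(t)$ is bounded from $\hdot$ to $L^2$, uniformly in $t$. Thus \eqref{LWl} is globally well-posed in $\HHH$. Solutions propagate at speed at most one, and they are smooth if their data are smooth. Since $|x-t\vell|\geq(1-\eta_0)|x|$ in $\Omega$,
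\begin{equation}\label{decayV}
|x|\,V_{\vell}(t,x)\leq C\langle t\rangle^{-3}\quad\text{in }\Omega.
\end{equation}

\subsection{Energy estimates outside the wave cone}

\begin{lemma}\label{L:energy}
Let $u$ solve \eqref{LWl} with data $f\in\HHH$, and let $u_F$ be the free wave with the same data. Set $F=\indic_{\Omega}V_{\vell}u$. Then, for all $t\in\RR$,
\begin{gather}
\label{E1} e_u(t)\leq C\|f\|_{\HHH}^2,\qquad \|F(t)\|_{L^2}\leq C\langle t\rangle^{-3}\|f\|_{\HHH},\\
\label{E2} e_{u-u_F}(t)\leq\|F\|_{L^1(\RR,L^2)}^2.
\end{gather}
Moreover $e_u$ has limits at $\pm\infty$, and $f\mapsto\EEE(u)^{1/2}$ is a continuous seminorm on $\HHH$.
\end{lemma}

\begin{proof}
Let $\tu$ solve $\partial_t^2\tu-\Delta\tu=F$ with data $f$. Finite speed of propagation gives $\tu=u$ in $\Omega$. By \eqref{decayV} and Hardy's inequality,
$$\|F(t)\|_{L^2}\leq C\langle t\rangle^{-3}\|\nabla\tu(t)\|_{L^2}.$$
The energy inequality and Gr\"onwall's lemma yield $\|\nabla_{t,x}\tu(t)\|_{L^2}\leq C\|f\|_{\HHH}$, and \eqref{E1} follows. The energy inequality for $\tu-u_F$ gives \eqref{E2}.

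Since $F\in L^1(\RR,L^2)$, in each time direction $\tu$ is asymptotic in $\HHH$ to a free wave. The exterior energy of a free wave is nonincreasing in $|t|$ on each half-line, so the limits exist. Finally, $\EEE(u)^{1/2}$ is a pointwise limit of seminorms of $f$, and it is at most $C\|f\|_{\HHH}$ by \eqref{E1}.
\end{proof}

\section{Reduction to a uniqueness statement}\label{S:reduction}

We show here that Theorem \ref{T:main} is a consequence of the next result.

\begin{inttheo}\label{T:unique}
Let $N\geq3$ be odd. If $u$ solves \eqref{LW}, $\vec u(0)\in\HHH$ and $\EEE(u)=0$, then $\vec u(0)\in\ZZZZ$.
\end{inttheo}

The intermediate step is the case $\vell=0$.

\begin{prop}\label{P:zero}
Let $N\geq3$ be odd. Every solution $u$ of \eqref{LW} with $\vec u(0)\in\HHH$ satisfies $\|\pi_{\ZZZZ^\bot}\vec u(0)\|^2_{\HHH}\leq C\,\EEE(u)$.
\end{prop}

\subsection{Removing the velocity}
We need one inequality for the data and one for the radiated energy.

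\begin{lemma}\label{L:trace}
If $h$ is a smooth solution of \eqref{LW} with $\vec h(0)\in\HHH$, then
$$\int_{\RR^N}|\nabla_{t,x}(\LLL_{\vell}h)(0,x)|^2\,dx\leq C\|\vec h(0)\|_{\HHH}^2.$$
\end{lemma}

\begin{proof}
Suppose first that the data have compact support. The map $A_{\vell}$ sends $\{t=0\}$ onto $\{t=-\vell\cdot x\}$. The region between these two hyperplanes lies in $\overline\Omega$, and meets $\supp h$ in a bounded set. We integrate over it the identity
$$\partial_t|\nabla_{t,x}h|^2-2\Div(\partial_th\,\nabla h)=2Vh\,\partial_th,$$
and find
\begin{multline*}
\int\big(|\nabla_{t,x}h|^2-2\,\partial_th\;\vell\cdot\nabla h\big)(-\vell\cdot x,x)\,dx\\
=\|\vec h(0)\|_{\HHH}^2+2\int_{\RR^N}\int_0^{-\vell\cdot x}Vh\,\partial_th\,dt\,dx.
\end{multline*}
The integrand on the left is at least $(1-\eta_0)|\nabla_{t,x}h|^2$. By \eqref{E1} and the Cauchy--Schwarz inequality in $x$, the right-hand side is at most $C\|\vec h(0)\|^2_{\HHH}$. The chain rule and a linear change of variables give the claim.

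In general, multiply the data by $\chi(x/n)$, where $\chi\in C_0^\infty$ equals $1$ on the unit ball. The new data tend to $\vec h(0)$ in $\HHH$, and the new solution equals $h$ for $|t|+|x|<n$. We conclude by Fatou's lemma.
\end{proof}

\begin{lemma}\label{L:flux}
Let $u$ solve \eqref{LWl} with data in $(C_0^\infty)^2$. Then $v=\LLL_{-\vell}u$ solves \eqref{LW} with data in $(C_0^\infty)^2$, and $\EEE(v)\leq2c^3\EEE(u)$.
\end{lemma}

\begin{proof}
The function $v$ is smooth and solves \eqref{LW}. The support of $u$ lies within a bounded distance of the cone $\{|x|\leq|t|\}$, which $A_{\vell}$ preserves. Hence $\supp v\subset\{|x|\leq|t|+K\}$ for some $K$. The set $\Omega\cap\supp v\cap\{|t|\leq T\}$ is then contained in the ball of radius $2T+K$ of $\RR^{1+N}$, and $A_{-\vell}$ maps it into $\Omega\cap\{|t|\leq c(2T+K)\}$. Changing variables,
$$\int_{-T}^Te_v(t)\,dt\leq c^2\int_{-c(2T+K)}^{c(2T+K)}e_u(t)\,dt.$$
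Divide by $T$ and let $T\to\infty$.
\end{proof}

\begin{proof}[Proposition \ref{P:zero} implies Theorem \ref{T:main}]
Both sides of \eqref{main} are continuous on $\HHH$, so we may take $\vec u(0)\in(C_0^\infty)^2$. Let $v=\LLL_{-\vell}u$, and let $z$ solve \eqref{LW} with data $\pi_{\ZZZZ}\vec v(0)$. Then $u-\LLL_{\vell}z=\LLL_{\vell}(v-z)$, and the data of $\LLL_{\vell}z$ belong to $\ZZZZ_{\vell}$. Lemma \ref{L:trace}, Proposition \ref{P:zero} and Lemma \ref{L:flux} give, in this order,
\[
\big\|\pi_{\ZZZZ_{\vell}^\bot}\vec u(0)\big\|_{\HHH}^2\leq C\|\vec v(0)-\vec z(0)\|^2_{\HHH}\leq C\,\EEE(v)\leq C\,\EEE(u).\qedhere
\]
\end{proof}

\subsection{From uniqueness to the estimate}

\begin{proof}[Theorem \ref{T:unique} implies Proposition \ref{P:zero}]
The seminorm $\EEE^{1/2}$ vanishes on $\ZZZZ$, so it suffices to consider data in $\ZZZZ^\bot$. If the estimate fails, there are solutions $u_n$ of \eqref{LW} with data $f_n\in\ZZZZ^\bot$ such that $\|f_n\|_{\HHH}=1$ and $\EEE(u_n)\to0$. Along a subsequence, $f_n$ converges weakly to some $f\in\ZZZZ^\bot$. A continuous seminorm is weakly lower semicontinuous, so the solution with data $f$ has $\EEE=0$. By Theorem \ref{T:unique}, $f\in\ZZZZ$, and thus $f=0$.

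It follows that $u_n(t)\rightharpoonup0$ in $\hdot$ for every $t$. Multiplication by $V$ is compact from $\hdot$ to $L^2$, by Rellich's theorem on balls and Hardy's inequality outside them. Therefore $F_n=\indic_\Omega Vu_n$ satisfies $\|F_n(t)\|_{L^2}\to0$ for every $t$. By \eqref{E1} and dominated convergence, $F_n\to0$ in $L^1(\RR,L^2)$. Now \eqref{free} and \eqref{E2} give
$$1=\|f_n\|_{\HHH}\leq\sqrt2\,\EEE(u_n)^{1/2}+2\|F_n\|_{L^1(\RR,L^2)}\longrightarrow0,$$
which is absurd.
\end{proof}

\section{Proof of the uniqueness statement}\label{S:unique}

Let $u$ be as in Theorem \ref{T:unique}, with data $(u_0,u_1)$. Let $Y$ be a real spherical harmonic of degree $\nu$, normalized in $L^2(S^{N-1})$. In this section, implicit constants may depend on $u$, on $Y$, and on the number of derivatives taken.

\subsection{Reduction to one space dimension}
For $t\in\RR$ and $r>0$, set
$$\phi(t,r)=\int_{S^{N-1}}u(t,r\theta)Y(\theta)\,d\theta,\qquad w(t,r)=r^{\frac{N-1}{2}}\phi(t,r).$$
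Then $(w,\partial_tw)$ is continuous in $t$ with values in $(H^1_{\mathrm{loc}}\times L^2_{\mathrm{loc}})(0,\infty)$. In particular $w$ is continuous. In the sense of distributions,
\begin{equation}\label{1D}
\partial_t^2w-\partial_r^2w+qw=0,\qquad q(r)=\frac{\kappa^2-\frac14}{r^2}-V(r),\qquad\kappa=\nu+\frac{N-2}{2}.
\end{equation}
Note that $M=\sup_{r>0}r^2|q(r)|$ is finite. For $R>0$ we have
\begin{equation}\label{proj}
\int_R^\infty|\partial_{t,r}\phi(t,r)|^2r^{N-1}\,dr\leq\int_{|x|>R}|\nabla_{t,x}u(t,x)|^2\,dx.
\end{equation}
Since $u(t)\in\hdot$, we can write $\phi=-\int_r^\infty\partial_r\phi$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{sobolev}
|w(t,r)|^2\leq r\int_{|x|>r}|\nabla_{t,x}u(t,x)|^2\,dx.
\end{equation}
By \eqref{E1}, it follows that $|w|\lesssim r^{1/2}$ in $\Gamma=\{(t,r):\ r>|t|\}$.

\subsection{Polynomial dependence on time}

\begin{prop}\label{P:poly}
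In $\Gamma$, the function $w$ is a finite sum $\sum_{k\geq0}\frac{t^k}{k!}a_k(r)$. The coefficients are in $C^2(0,\infty)$ and satisfy
\begin{equation}\label{coeff}
a_k''-qa_k=a_{k+2},\qquad|a_k(r)|+r|a_k'(r)|\lesssim r^{\frac12-k}\quad\text{for all }r>0.
\end{equation}
\end{prop}

\begin{proof}
For an integer $k\geq0$, let $X_k$ be the space of continuous functions $g$ on $\Gamma$ for which $\|g\|_k=\sup_\Gamma r^{k-\frac12}|g|$ is finite. Thus $w\in X_0$. Define
$$I_\pm g(t,r)=\int_0^\infty q(r+s)\,g(t\pm s,r+s)\,ds,\qquad(t,r)\in\Gamma.$$
The half-lines of integration stay in $\Gamma$. Since $|q|\leq Mr^{-2}$, the operators $I_\pm$ map $X_k$ into $X_{k+1}$.

\begin{step}[Integration along characteristics]
Let $g_\pm=\partial_tw\mp\partial_rw$. Equation \eqref{1D} reads $(\partial_t\pm\partial_r)g_\pm=-qw$. Hence, for $S>0$ and almost every $(t,r)\in\Gamma$,
$$g_\pm(t,r)=g_\pm(t\pm S,r+S)\pm\int_0^S(qw)(t\pm s,r+s)\,ds.$$
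As $S\to\infty$, the integral tends to $I_\pm w$ locally uniformly. For the first term, we have
$$|g_\pm|\lesssim r^{\frac{N-1}{2}}|\partial_{t,r}\phi|+r^{-1}|w|,$$
where $r^{-1}|w|\lesssim r^{-1/2}$ in $\Gamma$. By \eqref{proj} and the assumption $\EEE(u)=0$, the function $(t,r)\mapsto g_\pm(t\pm S,r+S)$ tends to $0$ in $L^2_{\mathrm{loc}}(\Gamma)$. Therefore $g_\pm=\pm I_\pm w$. In other words, $g=w$ solves
\begin{equation}\label{system}
\partial_tg=\tfrac12(I_+-I_-)g,\qquad\partial_rg=-\tfrac12(I_++I_-)g
\end{equation}
in the sense of distributions on $\Gamma$. The first equation is \eqref{key}.
\end{step}

\begin{step}[Each time derivative gains a power of $r$]
Suppose that $g\in X_k$ solves \eqref{system}. The right-hand sides belong to $X_{k+1}$, so $g$ is $C^1$ and $\partial_tg,\partial_rg\in X_{k+1}$. The bound on $\partial_tg$ allows differentiation under the integral sign, and $\partial_tI_\pm g=I_\pm\partial_tg$. Thus $\partial_tg$ also solves \eqref{system}. By induction, for every $k\geq 0$, the function $w_k=\partial_t^kw$ is a $C^1$ solution of \eqref{system}, and
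\begin{equation}\label{gain}
w_k\in X_k,\qquad\partial_rw_k\in X_{k+1}.
\end{equation}
\end{step}

\begin{step}[High time derivatives vanish]
Let $k\geq1$. The first equation of \eqref{system} for $w_{k-1}$ can be written as
$$w_k(t,r)=\frac12\int_0^\infty q(r+s)\int_{-s}^sw_k(t+\tau,r+s)\,d\tau\,ds.$$
All the points $(t+\tau,r+s)$ are in $\Gamma$. Consequently
$$|w_k(t,r)|\leq M\|w_k\|_k\int_0^\infty s\,(r+s)^{-k-\frac32}\,ds=\frac{M}{k^2-\frac14}\,\|w_k\|_k\,r^{\frac12-k}.$$
The norm $\|w_k\|_k$ is finite by \eqref{gain}, so $w_k=0$ as soon as $k^2>M+\frac14$.

Hence $w$ is a polynomial in $t$ on $\Gamma$, with $a_k=w_k(0,\cdot)$. The bounds in \eqref{coeff} come from \eqref{gain}. Substituting the polynomial in \eqref{1D} gives the differential equations, and with them the $C^2$ regularity.\qedhere
\end{step}
\end{proof}

\subsection{End of the proof}\label{SS:end}
The equation $y''=qy$ has regular singular points at $0$ and $\infty$, and at both points $r^2q$ takes the value $\kappa^2-\frac14$, with $\kappa>0$. By the method of Frobenius \cite[Chapter 4]{CoLe55}, each of the two points has a basis of solutions $y_+,y_-$ such that, near that point,
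$$y_\pm\sim r^{\frac12\pm\kappa},\qquad y_\pm'=O\big(r^{-\frac12\pm\kappa}\big).$$

\setcounter{step}{0}
\begin{step}[The leading coefficient]
Suppose that $w$ has degree $m\geq1$ in $t$, and let $a=a_m$. Then $a\not\equiv0$, $a''=qa$, and $|a|\lesssim r^{\frac12-m}$ on all of $(0,\infty)$. At infinity, this bound forces $a$ to be a multiple of $y_-$, and it forces $\kappa\geq m$. As $N$ is odd, $\kappa$ is not an integer, so
\begin{equation}\label{strict}
\kappa>m.
\end{equation}
At the origin, $r^{\frac12-\kappa}$ is then too singular for the same bound, and $a$ is a multiple of $y_+$. We obtain
\begin{equation}\label{top}
|a|+r|a'|\lesssim r^{\frac12}\min(r,r^{-1})^{\kappa}.
\end{equation}
\end{step}

\begin{step}[The degree is at most one]
Suppose that $m\geq2$, and let $b=a_{m-2}$. By \eqref{coeff} and \eqref{top},
$$(ab'-a'b)'=a^2,\qquad|ab'-a'b|\lesssim r^{2-m}\min(r,r^{-1})^\kappa.$$
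Since $0\leq m-2<\kappa$, the Wronskian $ab'-a'b$ tends to $0$ at both ends of $(0,\infty)$. Hence $\int_0^\infty a^2\,dr=0$, a contradiction.
\end{step}

\begin{step}[Conclusion]
We now know that $w=a_0+ta_1$ in $\Gamma$, with $a_j''=qa_j$ for $j=0,1$. The components of $u_0$ and $u_1$ along $Y$ are
$$\psi_j(r\theta)=r^{-\frac{N-1}{2}}a_j(r)Y(\theta),\qquad j=0,1.$$
They satisfy $(\psi_0,\psi_1)\in\HHH$, and $L_W\psi_j=0$ in $\RR^N\setminus\{0\}$. Either $a_1=0$, or \eqref{top} applies to $a_1$. In both cases $|x|^{-1}\psi_1$ and $\nabla\psi_1$ are square integrable, so $\psi_1\in\hdot$. Since $C_0^\infty(\RR^N\setminus\{0\})$ is dense in $\hdot$, the equations $L_W\psi_j=0$ hold in all of $\RR^N$. Thus $(\psi_0,\psi_1)\in\ZZZZ$.

When $Y$ runs through an orthonormal basis of spherical harmonics, these components sum to $(u_0,u_1)$ in $\HHH$. As $\ZZZZ$ is closed, $(u_0,u_1)\in\ZZZZ$. This proves Theorem \ref{T:unique}, and therefore Theorem \ref{T:main}.\qed
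\end{step}

\begin{remark}\label{R:even}
Theorem \ref{T:unique} also holds for even $N\geq4$. Its proof used the parity of $N$ only to obtain \eqref{strict}, which can be derived as follows in any dimension. Let $\delta(R)$ be the supremum of $r^{-1/2}|w|$ on $\Gamma\cap\{r\geq R\}$. Then $\delta(R)\to0$ as $R\to\infty$. Indeed, the integral in \eqref{sobolev} is small for $r>|t|\geq T$, $T$ large, because $\EEE(u)=0$. It is small for $|t|\leq T$ and $r$ large because $\vec u([-T,T])$ is compact in $\HHH$. The value $I_\pm g(t,r)$ involves only radii at least $r$, so \eqref{system} gives $|w_k|\lesssim\delta(r)r^{\frac12-k}$ by induction. Hence $a_m=o(r^{\frac12-m})$ at infinity, which excludes $\kappa=m$.
\end{remark}

\end{document}
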